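\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\bP}{\mathbf P}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A Meijer $G$-function transform]{A Meijer $G$-function transform and matrix-valued orthogonal polynomials of arbitrary size}
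\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of differential operators of arbitrary order, indexed by two real polynomials, is diagonalized by a unitary integral transform whose kernel is a Meijer $G$-function. Every finite spectral multiplicity occurs. For polynomials of degree at least two we decide which members of the family are essentially self-adjoint, and the result covers all of these. Order two contains the hypergeometric function transform of Groenevelt and Koelink. For monic polynomials of degree $N$ the operator is $(2N+1)$-diagonal on Jacobi polynomials, which gives $N\times N$-matrix-valued polynomials with an explicit and unique orthogonality measure. Where the weight is invertible, its determinant is evaluated as a product of $\Ga$-functions.
\end{abstract}

\maketitle

\section{Introduction}
A Hermitian recurrence relation with $2N+1$ terms, read in blocks of length $N$, is a three-term recurrence relation for $N\times N$-matrix-valued orthogonal polynomials, see Dur\'an and Van Assche \cite{DVA}. The orthogonality measure is usually hard to find. Groenevelt, Ismail and Koelink \cite{GIK} obtain it from an operator $T$ with three properties:
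\begin{enumerate}[(i)]
\item $T$ is self-adjoint;
\item an explicit unitary transform turns $T$ into a multiplication operator;
\item $T$ is $(2N+1)$-diagonal in a known orthonormal basis.
\end{enumerate}
They restrict to $N=2$ for reasons of computability, and expect larger sizes to be possible. Groenevelt and Koelink \cite{GK} establish (i)--(iii), again with $N=2$, for
\begin{equation}\label{eq:GK}
(1-x^2)^2\frac{d^2}{dx^2}+(1-x^2)[\beta-\alpha-(\alpha+\beta+4)x]\frac d{dx}+\frac14[\kappa^2-(\alpha+\beta+3)^2](1-x^2).
\end{equation}
Their main result is a unitary ${}_2F_1$-transform with spectrum of multiplicity at most two. It leads to $2\times2$ analogs of Wilson polynomials.

In this paper we extend that result to operators of every order, and we obtain (i)--(iii) for every $N$. Put $D=-i\,d/dt$ and $y=e^t/(1+e^t)$. For real polynomials $P,Q$ and $s\in\R$ we study
\begin{equation}\label{eq:T}
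T=T(P,Q;s)=(1-y)^{1-s}P(D)(1-y)^s+y^{1-s}Q(D)\,y^s
\end{equation}
on $L^2(\R)$. We first list the symmetric members of this family. If $P$ and $Q$ have degree at least two, a symmetric $T$ is essentially self-adjoint on $C_c^\infty(\R)$ if and only if $P(k)Q(k)>0$ for large $|k|$. Under this condition we diagonalize $T$. The degrees of $P$ and $Q$ may differ, and no genericity assumption is made on their zeros. We do not study self-adjoint extensions when the condition fails.

Up to equivalence, \eqref{eq:GK} is a case of \eqref{eq:T} with $P$ and $Q$ quadratic, namely the Schr\"odinger operator with Rosen--Morse potential. That operator is well understood. Since \cite{GK}, its eigenfunction expansion has been revisited in \cite{GAQ}, and Derezi\'nski and Karimi \cite{DK} have given its spectrum and Green function for complex parameters. These results are all of second order. For $s=\frac12$ the operator $T$ is also a Toeplitz operator in disguise, so for even degrees its absolute continuity and multiplicity fall under Rosenblum's general theory \cite{Ros,SY}, see Remark \ref{rem:Toeplitz}. Yafaev \cite{Y} has related operators resembling a single term of \eqref{eq:T} to Hankel operators. We are not aware of earlier work containing the explicit transform in order greater than two, or the resulting matrix-valued polynomials. The determinant evaluation in Theorem \ref{thm:det} appears to be new for the weight of \cite{GK} as well.

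Section \ref{sec:transform} defines the transform and states the main result, Theorem \ref{thm:main}. Section \ref{sec:mvop} treats the matrix-valued polynomials and the special cases $N=1,2$. The statements of Section \ref{sec:transform} are proved in Section \ref{sec:proofs}, by factorizing the resolvent and applying Green's formula.

\medskip
\textbf{Notations.} We put $\N=\{0,1,2,\dots\}$, $\partial=d/dt$, $\rho=1+e^t$ and $\Ga(a_1,\dots,a_n)=\prod_j\Ga(a_j)$. The leading coefficient of $P$ is $\lc P$. Inner products are linear in the first entry. Hypergeometric notation follows \cite{AAR}.

\section{Spectral analysis and a $G$-function transform}\label{sec:transform}
Let $P$ and $Q$ have degrees $M\ge1$ and $N\geq1$. Since $y'=y(1-y)$,
\begin{equation}\label{eq:T2}
T=(1-y)P(D+isy)+y\,Q\big(D-is(1-y)\big).
\end{equation}
So the coefficients of $T$ are polynomials in $y$, and $T$ tends to $P(D)$ at $-\infty$ and to $Q(D)$ at $+\infty$. With $p(\xi)=P(-i\xi)-\la$ and $q(\xi)=Q(-i\xi)-\la$ we have
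\begin{equation}\label{eq:L}
T-\la=\rho^{s-1}L\rho^{-s},\qquad L=p(\partial)+e^tq(\partial+s),
\end{equation}
and $L$ is a generalized hypergeometric operator in the variable $e^t$. The initial domain of $T$ is $C_c^\infty(\R)$.

\begin{prop}\label{prop:sa}
\begin{enumerate}[(i)]
\item $T$ is symmetric if and only if $s=\frac12$, or $P-Q$ is constant and $s\in\{0,1\}$, or $P-Q$ is constant and $N\le2$.
\item Let $T$ be symmetric. If
\begin{equation}\label{eq:sign}
P(k)Q(k)>0\quad\text{for all real $k$ with $|k|$ large},
\end{equation}
then $T$ is essentially self-adjoint. For $M,N\ge2$ the converse holds as well.
\end{enumerate}
\end{prop}

We assume \eqref{eq:sign} and write $T$ for the closure. Thus $M-N$ is even and $\omega=\lc Q/\lc P>0$. The formal adjoint of $T(P,Q;s)$ is $T(P,Q;1-s)$, so we may take $s\le\frac12$. If $N=1$ and $P-Q$ is constant, then $T$ does not depend on $s$. Up to a scalar factor and conjugation by some $e^{ik_0t}$, and apart from the trivial case $T=P(D)$, this leaves three cases:
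\begin{enumerate}[(I)]
\item $s=\frac12$, with $P,Q$ subject only to \eqref{eq:sign};
\item $s=0$ and $Q=P+c$ with $c\neq0$, so that $T=P(D)+cy$;
\item $s<\frac12$, $s\ne0$, $P=k^2+v_-$ and $Q=k^2+v_+$, so that
\begin{equation}\label{eq:RM}
T=-\partial^2+v_-(1-y)+v_+y-s(s-1)y(1-y).
\end{equation}
\end{enumerate}

Next we describe the spectral side. Let $\Om$ be the disjoint union of
\[
\Om_-=\{k\in\R\mid P'(k)>0\}\quad\text{and}\quad\Om_+=\{k\in\R\mid Q'(k)<0\},
\]
and put $\La=P$ on $\Om_-$ and $\La=Q$ on $\Om_+$. Let $\Theta$ be the finite set of values of $P$ and $Q$ at their real critical points. We delete from $\Om$ the finitely many points with $\La(k)\in\Theta$, and we write $\Om(\la)=\{k\in\Om\mid\La(k)=\la\}$.

For nonreal $\la$ let $A$ and $A'$ be the multisets of zeros of $p$ with positive and negative real part. Let $B$ and $B'$ be the multisets of zeros of $q$ with negative and positive real part. For real $\la$ we take the limits from the upper half-plane, see Lemma \ref{lem:zeros}. Define
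\begin{equation}\label{eq:Phi}
\Phi(\xi)=\omega^\xi\,\frac{\prod_{a\in A}\Ga(a-\xi)\prod_{b\in B}\Ga(s+\xi-b)}{\prod_{a\in A'}\Ga(1+\xi-a)\prod_{b\in B'}\Ga(1-s-\xi+b)}.
\end{equation}
For $k\in\Om$ take $\la=\La(k)$, and set
\[
G_k(\xi)=\frac{\Phi(\xi)}{\Phi(ik)}\frac{\pi}{\sin\pi(ik-\xi)}\quad(k\in\Om_-),\qquad
G_k(\xi)=\frac{\Phi(\xi)}{\Phi(ik-s)}\frac{\pi}{\sin\pi(s+\xi-ik)}\quad(k\in\Om_+).
\]
By the reflection formula, $G_k$ is a multiple of \eqref{eq:Phi} with $ik$ moved from $A'$ to $A$, respectively from $B'$ to $B$. The kernel of our transform is
\begin{equation}\label{eq:kernel}
\vp_k(t)=\frac{\rho^s}{2\pi i}\int_{\cC}G_k(\xi)e^{\xi t}\,d\xi .
\end{equation}
Here $\cC$ is a \emph{Barnes contour}: it runs from $-i\infty$ to $i\infty$, is vertical outside a bounded set, and has the poles of the factors $\Ga(a-\xi)$ on its right and those of the factors $\Ga(s+\xi-b)$ on its left. So $\rho^{-s}\vp_k$ is a multiple of a single Meijer function $G^{m,n}_{N,M}(\omega e^t)$, with $m+n=\frac12(M+N)+1$.

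In case (III), for $k\in\Om_-$ and $B=\{b\}$, summing residues gives
\begin{equation}\label{eq:2F1}
\vp_k(t)=\frac{\Ga(s-ik-b,1-s-ik-b)}{\Ga(1-2b,-2ik)}\,y^{-s}e^{bt}\,{}_2F_1(s+ik-b,s-ik-b;1-2b;-e^{-t}).
\end{equation}
We take \eqref{eq:2F1} as the definition in this case, since it also makes sense when $v_-=v_+$ and $-s\in\N$, where no Barnes contour exists. For $k\in\Om_+$ we apply $(t,k,v_-,v_+)\mapsto(-t,-k,v_+,v_-)$ to it.

Let $\la\in\R\setminus\Theta$. We call a smooth function $u$ a \emph{$\la$-wave} if, for some $\eps>0$,
\[
u=\sum_{P(k)=\la}u_k^-e^{ikt}+O(e^{\eps t})\quad(t\to-\infty),\qquad
u=\sum_{Q(k)=\la}u_k^+e^{ikt}+O(e^{-\eps t})\quad(t\to\infty),
\]
where the sums run over real $k$ and the expansions may be differentiated any number of times. The coefficients $u_k=u_k^\pm$ with $k\in\Om(\la)\cap\Om_\pm$ are its \emph{incoming amplitudes}.

\begin{prop}\label{prop:kernel}
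Let $k\in\Om$ and $\la=\La(k)$. Then $T\vp_k=\la\vp_k$, and $\vp_k$ is a $\la$-wave whose incoming amplitude is $1$ at $k$ and $0$ at the other points of $\Om(\la)$.
\end{prop}

In cases (I) and (II) let $\Om_d=\emptyset$. In case (III) let $\Om_d=\{n\in\N\mid -s-n>|v_+-v_-|^{1/2}\}$. For $n\in\Om_d$ define $a_n,b_n>0$ and $\la_n$ by
\[
a_n+b_n=-s-n,\qquad \la_n=v_--a_n^2=v_+-b_n^2,
\]
and, in terms of Jacobi polynomials,
\[
\psi_n=h_n^{-1/2}y^{a_n}(1-y)^{b_n}P_n^{(2b_n,2a_n)}(2y-1),\qquad
h_n=\frac{a_n+b_n}{2a_nb_n}\,\frac{\Ga(n+2a_n+1,n+2b_n+1)}{n!\,\Ga(n+2a_n+2b_n+1)}.
\]
We put $\La(n)=\la_n$ on $\Om_d$. For $f\in C_c^\infty(\R)$ the transform is
\[
(\F f)(k)=\int_\R f(t)\overline{\vp_k(t)}\,dt\quad(k\in\Om),\qquad(\F f)_n=\langle f,\psi_n\rangle\quad(n\in\Om_d).
\]

\begin{thm}\label{thm:main}
In each of the cases (I)--(III), $\F$ extends to a unitary operator
\[
\F:L^2(\R)\to L^2\big(\Om,\tfrac{dk}{2\pi}\big)\oplus\ell^2(\Om_d),
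\]
and $\F T\F^{-1}$ is multiplication by $\La$. For $h$ with compact support in $\Om\sqcup\Om_d$,
\[
\F^{-1}h=\frac1{2\pi}\int_\Om h(k)\vp_k\,dk+\sum_{n\in\Om_d}h(n)\psi_n .
\]
The absolutely continuous spectrum is $P(\R)\cup Q(\R)$. Its multiplicity at $\la\notin\Theta$ is $|\Om(\la)|$, which is half the total number of real zeros of $P-\la$ and $Q-\la$. The singular spectrum consists of the simple eigenvalues $\la_n$, $n\in\Om_d$.
\end{thm}

For instance, if $P=Q$ is the Chebyshev polynomial of degree $N$ and $s=\frac12$, the multiplicity is $N$ on $(-1,1)$.

\begin{rem}\label{rem:GK}
Put $x=2y-1$, $\mu=\frac12(\beta+1)$ and $\nu=\frac12(\alpha+1)$. Multiplication by $y^\mu(1-y)^\nu$ identifies the Hilbert space of \cite{GK} with $L^2(\R)$, up to a constant. It turns \eqref{eq:GK} into $-4$ times \eqref{eq:RM}, with $v_-=\mu^2$, $v_+=\nu^2$ and $s=\frac12(1-\kappa)$. If $\kappa$ is imaginary, write $s=\frac12+ir$. Conjugation by $(1-y)^{ir}$ then gives $T(P,Q(\cdot+r);\frac12)$, which is in case (I). So Theorem \ref{thm:main} contains the decomposition of \cite[Theorems 2.2 and 2.4]{GK}, in a basis of eigenfunctions for which the Plancherel measure is diagonal. The range $n\le\frac12(\kappa-1)$ stated there for the eigenvalues should be read as $\kappa-1-2n>|(\beta+1)^2-(\alpha+1)^2|^{1/2}$, in agreement with \cite{GAQ}.
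\end{rem}

\begin{rem}\label{rem:Toeplitz}
The Fourier transforms of $(1-y)^{1/2}f$ and $y^{1/2}f$ are the two boundary values of a function in the Hardy space of a strip of width $\frac12$. Mapping the strip onto the upper half-plane shows that in case (I) the form $\langle Tf,f\rangle$ is that of a Toeplitz operator. Its symbol is $P(\frac1{2\pi}\log x)$ for $x>0$ and $Q(\frac1{2\pi}\log|x|)$ for $x<0$. For semibounded symbols, which here means even degrees, Rosenblum \cite{Ros} gives a spectral representation in terms of outer functions, see also \cite{SY}. We do not use these results, but Proposition \ref{prop:resolvent} is a counterpart of his Wiener--Hopf factorization of the resolvent.
\end{rem}

\section{Matrix-valued orthogonal polynomials}\label{sec:mvop}
In this section $P=k^N+p_1k^{N-1}+\cdots$ and $Q=k^N+q_1k^{N-1}+\cdots$ are monic of the same degree. We fix $\mu,\nu\in\C$ with positive real parts and with $\mu+\nu+s\notin-\N$. The last condition is automatic if $s\ge0$.

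\subsection{The $(2N+1)$-diagonal operator}
Put $\chi_{\mu,\nu}=y^\mu(1-y)^\nu$ and $\theta=(N-1)(1-s)+i(p_1-q_1)$.

\begin{lem}\label{lem:band}
We have $T\chi_{\mu,\nu}=\sum_{j=0}^N\tau_j(\mu)\chi_{\mu+j,\nu}$, where
\[
\tau_0(\mu)=P(-i\mu),\qquad\tau_N(\mu)=i^N(\mu+\nu+s)_{N-1}(\mu+\nu+\theta).
\]
\end{lem}
\begin{proof}
The operator $X=D+isy$ satisfies $X\chi_{\mu,\nu}=-i\mu\chi_{\mu,\nu}+i(\mu+\nu+s)\chi_{\mu+1,\nu}$. By \eqref{eq:T2}, $T=P(X)+y\big(Q(X-is)-P(X)\big)$. Finally, $Q(k-is)-P(k)=(q_1-p_1-iNs)k^{N-1}+\cdots$.
\end{proof}

Let $\pi_n(y)=\ell_ny^n+\cdots$, $\ell_n>0$, be the orthonormal Jacobi polynomials for the weight $y^{2\Re\mu-1}(1-y)^{2\Re\nu-1}$ on $(0,1)$. The functions $e_n=\chi_{\mu,\nu}\pi_n(y)$ form an orthonormal basis of $L^2(\R)$. They are Schwartz functions, so they lie in the domain of $T$. By Lemma \ref{lem:band} and symmetry,
\begin{equation}\label{eq:band}
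Te_n=\sum_{|m-n|\le N}t_{n,m}e_m,\qquad t_{m,n}=\overline{t_{n,m}},\qquad t_{n,n+N}=\frac{\ell_n}{\ell_{n+N}}\tau_N(\mu+n)\ne0 .
\end{equation}

\subsection{Matrix-valued orthogonal polynomials}
Let $\mathbf A_n=(t_{nN+j,(n+1)N+j'})$ and $\mathbf B_n=(t_{nN+j,nN+j'})$, with $0\le j,j'<N$. Then $\mathbf A_n$ is triangular and invertible, and $\mathbf B_n$ is Hermitian. Define $\bP_n$ by $\bP_{-1}=0$, $\bP_0=I$ and
\[
\la\bP_n(\la)=\mathbf A_n\bP_{n+1}(\la)+\mathbf B_n\bP_n(\la)+\mathbf A_{n-1}^*\bP_{n-1}(\la).
\]
The weight is built from $\mathbf v=(\F e_0,\dots,\F e_{N-1})^t$. Since $\vp_k$ is bounded, $\F e_n$ is given by the defining integral. It is a finite combination of the functions $\F\chi_{\mu+j,\nu}$, and whenever \eqref{eq:kernel} applies,
\begin{equation}\label{eq:moment}
\overline{(\F\chi_{\mu,\nu})(k)}=\frac1{2\pi i\,\Ga(\bar\mu+\bar\nu-s)}\int_\cC G_k(\xi)\,\Ga(\bar\mu+\xi,\bar\nu-s-\xi)\,d\xi .
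\end{equation}
Here $\cC$ also has $-\bar\mu-\N$ on its left and $\bar\nu-s+\N$ on its right, and the case $\mu+\nu=s$ is obtained by continuity. For large $\Re\mu$ and $\Re\nu$ this is Fubini's theorem and the Beta integral, and the general case follows by analytic continuation. So the entries of $\mathbf v$ are expressed by Meijer functions $G_{N+1,N+1}$ at the point $1$.

\begin{thm}\label{thm:mvop}
Define
\[
d\mathfrak m(\la)=W(\la)\,d\la+\sum_{n\in\Om_d}\mathbf v_n\mathbf v_n^*\,\delta_{\la_n},\qquad
W(\la)=\frac1{2\pi}\sum_{k\in\Om(\la)}\frac{\mathbf v(k)\mathbf v(k)^*}{|\La'(k)|}.
\]
Then $\int_\R\bP_n\,d\mathfrak m\,\bP_m^*=\delta_{nm}I$, and $\mathfrak m$ is the only positive semidefinite matrix measure with this property. For $\la\notin\Theta$ the rank of $W(\la)$ is $|\Om(\la)|$.
\end{thm}
\begin{proof}
By \eqref{eq:band}, $(\F e_{nN},\dots,\F e_{nN+N-1})^t=\bP_n(\La)\mathbf v$. As in \cite[Theorem 2.1]{GIK}, the orthogonality relations now express the unitarity of $\F$.

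The Fourier transform of $\chi_{\mu+n,\nu}$ is $(\mu-ik)_n\Ga(\mu-ik,\nu+ik)/\Ga(\mu+\nu+n)$. The function $\Ga(\mu-ik,\nu+ik)$ has no zeros and decays exponentially, so its polynomial multiples are dense in $L^2((1+k^2)^Ndk)$. Hence the span of the $e_n$ is dense in the Sobolev space $H^N(\R)$, and is a core for $T$. Let $\tilde{\mathfrak m}$ be any orthogonality measure. Sending $e_{nN+j}$ to row $j$ of $\bP_n$ defines an isometry $U$ into $L^2(\tilde{\mathfrak m})$ with $UT=\la U$ on this core. Therefore $U(T-z)^{-1}=(\la-z)^{-1}U$ for nonreal $z$. This gives $\int(\la-z)^{-1}d\tilde{\mathfrak m}_{jj'}=\langle(T-z)^{-1}e_j,e_{j'}\rangle$, which determines $\tilde{\mathfrak m}$.

Finally, suppose $\sum_{k\in\Om(\la)}\bar c_k\mathbf v(k)=0$. By \eqref{eq:band} the bounded function $\sum c_k\vp_k$ is orthogonal to every $e_n$, so it vanishes by Weierstrass' theorem. Proposition \ref{prop:kernel} gives $c_k=0$.
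\end{proof}

\begin{rem}
If the leading terms of $P$ and $Q$ differ, put $d=\max(M,N)$. The proof of Lemma \ref{lem:band} then gives the top coefficient $\tau_{d+1}(\mu)=i^d\lc(Q-P)(\mu+\nu+s)_d$. Theorem \ref{thm:mvop} holds, with the same proof, for matrices of size $d+1$.
\end{rem}

Where $W$ is invertible, its determinant factorizes completely. The proof uses a difference equation in a parameter together with asymptotics, a standard method for determinants of periods, cf.\ \cite{LS}.

\begin{thm}\label{thm:det}
Suppose that $P-\la$ and $Q-\la$ have real zeros $k_1>\dots>k_N$ and $l_1>\dots>l_N$. Then
\begin{multline*}
\det W(\la)=C\prod_{j=1}^N|\Ga(\mu-ik_j,\nu+il_j)|^2\\
\times\prod_{m\text{ odd},\ n\text{ even}}\frac{\sinh\pi|k_m-k_n|\,\sinh\pi|l_m-l_n|}{\pi^2}\,\big|\Ga\big(s+i(k_n-l_m),1-s+i(l_n-k_m)\big)\big|^2,
\end{multline*}
where $1\le m,n\le N$ and
\[
C=\frac{(\ell_0\cdots\ell_{N-1})^2}{(2\pi)^N\big|\Ga(\mu+\nu+\theta)\prod_{j=0}^{N-2}\Ga(\mu+\nu+s+j)\big|^2}.
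\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:zeros}, $A'$ and $B$ consist of the $ik_m$ and the $il_m$ with $m$ odd, while $A$ and $B'$ consist of the $ik_n$ and the $il_n$ with $n$ even. Write $V(S)$ for the product of $|x-x'|$ over unordered pairs in a set $S$. Let $\Delta(\mu)$ be the determinant of $(\F\chi_{\mu+j,\nu})(k)$, $0\le j<N$, $k\in\Om(\la)$. Then
\begin{equation}\label{eq:det1}
\det W(\la)=\frac{(2\pi)^{-N}(\ell_0\cdots\ell_{N-1})^2\,|\Delta(\mu)|^2}{V(A')^2V(B')^2\prod_{A\times A'}|a-a'|\prod_{B\times B'}|b-b'|},
\end{equation}
because the denominator is $\prod_{k\in\Om(\la)}|\La'(k)|$.

Pairing Lemma \ref{lem:band} with $\vp_k$ gives $\Delta(\mu+1)=(-1)^N(\tau_0(\mu)-\la)\Delta(\mu)/\tau_N(\mu)$. Since $\tau_0(\mu)-\la=(-i)^N\prod_j(\mu-ik_j)$, the same recurrence holds for
\[
R(\mu)=\frac{\prod_{j=1}^N\Ga(\mu-ik_j)}{\Ga(\mu+\nu+\theta)\prod_{j=0}^{N-2}\Ga(\mu+\nu+s+j)}.
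\]
We compute $|\Delta/R|$ by replacing $\mu$ by $\mu+r$, with $r\to\infty$ in $\N$. On the one hand, $|R(\mu+r)|\sim r^{-N\Re\nu-N(N-1)/2}$. On the other hand, row operations replace $\chi_{\mu+j,\nu}$ by $\chi_{\mu,\nu+j}$ without changing $|\Delta|$. By Proposition \ref{prop:kernel}, $\vp_k=\sum_jc_{k,j}(1-y)^{-il_j}+O((1-y)^\eps)$ on $0<y<1$, for certain $c_{k,j}$. The Beta integral gives
\[
(\F\chi_{\mu+r,\nu+j})(k)=r^{-\nu-j}\Big(\sum_{j'=1}^N\overline{c_{k,j'}}\,\Ga(\nu+j+il_{j'})\,r^{-il_{j'}}+o(1)\Big).
\]
Using the Vandermonde determinant we conclude that
\begin{equation}\label{eq:det2}
|\Delta(\mu)|=|R(\mu)|\,|\det c|\,V(B\cup B')\prod_{j=1}^N|\Ga(\nu+il_j)|.
\end{equation}

The columns of $c$ with even index contain incoming amplitudes. So $c$ is block triangular with an identity block, and $|\det c|$ is the modulus of the determinant of the other diagonal block. By Lemma \ref{lem:barnes} that block has entries
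\[
\frac{\Res_{\xi=b-s}\Phi(\xi)}{\Phi(a')}\,\frac\pi{\sin\pi(s+a'-b)},\qquad a'\in A',\ b\in B.
\]
We use Cauchy's determinant
\[
\Big|\det\frac1{\sin\pi(x_j-z_{j'})}\Big|=\Big|\frac{\prod_{j<j'}\sin\pi(x_j-x_{j'})\sin\pi(z_j-z_{j'})}{\prod_{j,j'}\sin\pi(x_j-z_{j'})}\Big|.
\]
By the reflection formula the factors indexed by $A'\times B$ cancel. A pair in $A'$ with difference $x$ contributes $|x|$, and a pair in $B$ with difference $x$ contributes $1/|x|$. Hence
\[
|\det c|=\frac{V(A')}{V(B)}\left|\frac{\prod_{A\times B}\Ga(s+a-b)\prod_{A'\times B'}\Ga(1-s-a'+b')}{\prod_{A\times A'}\Ga(a-a')\prod_{B\times B'}\Ga(1+b'-b)}\right|.
\]
In case (III) this is read off directly from \eqref{eq:2F1}. Insert it in \eqref{eq:det2} and \eqref{eq:det1}, and use $|x|\,|\Ga(ix)|^2=\pi/\sinh\pi|x|$.
\end{proof}

\subsection{The special cases $N=1$ and $N=2$}
For $N=1$, Theorem \ref{thm:det} gives
\[
W(\la)=C\,|\Ga(\mu-i(\la-p_1),\nu+i(\la-q_1))|^2,
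\]
the general continuous Hahn weight. This is the known fact that the Fourier transform maps Jacobi polynomials to continuous Hahn polynomials \cite{Koe}.

For the operator \eqref{eq:RM} with $s$ real and $\la>\max(v_-,v_+)$, put $k=\sqrt{\la-v_-}$ and $l=\sqrt{\la-v_+}$. Then
\[
\det W(\la)=\frac C{\pi^2}\sinh(2\pi k)\sinh(2\pi l)\,\big|\Ga\big(\mu+ik,\mu-ik,\nu+il,\nu-il,s+i(k+l),1-s+i(k+l)\big)\big|^2 .
\]
By Remark \ref{rem:GK}, the polynomials of \cite{GK} with $\kappa$ real correspond to real $\mu,\nu$ with $v_-=\mu^2$ and $v_+=\nu^2$. Here $v_\pm$ are free and $\mu,\nu$ may be complex. If $v_-=v_+$ and $\mu=\nu$ is real, the duplication formula makes $\det W$ proportional to the product of the Wilson weights with parameters $(\mu,\mu,\frac s2,\frac{1-s}2)$ and $(\mu,\mu,\frac{1+s}2,1-\frac s2)$, taken as densities in $\la$. These are the two families found in \cite[\S3.3]{GK}.

\section{Proofs for Section \ref{sec:transform}}\label{sec:proofs}

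\subsection{Symmetry}
\begin{proof}[Proof of Proposition \ref{prop:sa}(i)]
Symmetry means $T(P,Q;s)=T(P,Q;1-s)$, so we may assume $r=2s-1\ge0$. By \eqref{eq:L} the condition is
\[
\rho^r\big(p(\partial)+e^tq(\partial+s)\big)=\big(p(\partial)+e^tq(\partial+1-s)\big)\rho^r .
\]
Apply both sides to $e^{\xi t}$ and expand in powers of $e^t$ for $t<0$. The condition becomes
\[
\binom rn\big(p(\xi+n)-p(\xi)\big)=\binom r{n-1}\big(q(\xi+s)-q(\xi+n-s)\big),\qquad n\ge1 .
\]
The operator $S_h=\sum_j(\frac h2\frac d{d\xi})^{2j}/(2j+1)!$ is invertible on polynomials, and $p(\xi+\frac h2)-p(\xi-\frac h2)=hS_hp'(\xi)$. So the condition is equivalent to
\[
\binom rn\big(S_np'-S_{r+1-n}q'\big)=0,\qquad n\ge1 .
\]
For $r=0$ this is void, and for $r=1$ it says $p'=q'$. For other $r$, the cases $n=1,2$ give $(S_2S_r-S_1S_{r-1})q'=0$. The lowest term of this operator is $\frac{r+1}{12}\frac{d^2}{d\xi^2}$. Hence $q'''=0$, and then $p'=q'$. Conversely, if $p'=q'$ has degree at most one, all the conditions hold.
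\end{proof}

\subsection{Eigenfunctions}
We work in one of the closed half-planes $\C_\pm=\{\pm\Im\la\ge0\}$. For real $\la$ the multisets $A,A',B,B'$ now denote limits from that half-plane; $\vp_k$ always refers to $\C_+$. Put $\sigma_P=\frac12(\operatorname{sgn}P(\infty)-\operatorname{sgn}P(-\infty))$, and define $\sigma_Q$ likewise.

\begin{lem}\label{lem:zeros}
\begin{enumerate}[(i)]
\item The four multisets extend continuously to $\C_\pm$.
\item Let $\la\in\R\setminus\Theta$ and $k\in\R$. If $P(k)=\la$, then $ik\in A$ if and only if $\pm P'(k)<0$. If $Q(k)=\la$, then $ik\in B$ if and only if $\pm Q'(k)>0$.
\item $|A'|-|A|=\pm\sigma_P$ and $|B|-|B'|=\pm\sigma_Q$.
\end{enumerate}
\end{lem}
\begin{proof}
For nonreal $\la$ no zero of $p$ is purely imaginary. So for $\la$ in a small open half-disc centered at $\la_0\in\R$, the number of elements of $A$ near a given zero of $P(-i\xi)-\la_0$ is constant. This gives (i). A simple real zero $k$ moves to $k\pm i\eps/P'(k)+O(\eps^2)$ when $\la$ moves to $\la\pm i\eps$, which gives (ii). For nonreal $\la$ the argument of $P(k)-\la$ increases by $\pm\pi\sigma_P$ along $\R$. It also increases by $\pi(|A'|-|A|)$, which gives (iii). The same arguments apply to $Q$.
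\end{proof}

For any $\omega\ne0$ in \eqref{eq:Phi}, the relation $\Ga(z+1)=z\Ga(z)$ gives
\begin{equation}\label{eq:shift0}
\frac{\Phi(\xi)}{\Phi(\xi-1)}=\omega\gamma\,\frac{q(\xi-1+s)}{p(\xi)},\qquad\gamma=(-1)^{|A|+|B'|}(-i)^{M-N}\frac{\lc P}{\lc Q}.
\end{equation}
For $x$ bounded and $|\tau|$ large, Stirling's formula gives, locally uniformly in $\la\in\C_\pm$,
\begin{equation}\label{eq:stirling}
|\Phi(x+i\tau)|\asymp|\tau|^{m(x)}\exp\Big(-\tau\arg\omega\mp\frac\pi2(\sigma_Q-\sigma_P)|\tau|\Big),
\end{equation}
where $m(x)=\Re\big(\sum_{A\cup A'}a-\sum_{B\cup B'}b\big)-M(x+\frac12)+N(x+s-\frac12)$. Under \eqref{eq:sign} we have $\sigma_P=\sigma_Q\equiv M\equiv N\pmod2$, so $\gamma=\lc P/\lc Q$ by Lemma \ref{lem:zeros}(iii). With $\omega=\lc Q/\lc P$ we obtain
\begin{equation}\label{eq:shift}
p(\xi)\Phi(\xi)=q(\xi-1+s)\Phi(\xi-1),
\end{equation}
and both $\Phi$ and $1/\Phi$ grow at most polynomially in vertical strips.

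From here on we are in one of the cases (I)--(III), unless stated otherwise. Let $\Sigma$ be the strip $-1<\Re\xi<1-s$. A function is called rapidly decreasing if it is $O(|\Im\xi|^{-n})$ for every $n$, uniformly on closed substrips.

\begin{lem}\label{lem:barnes}
Let $\mathcal A$ and $\mathcal B$ be finite multisets in $\Re\xi\ge0$ and $\Re\xi\le0$, whose purely imaginary elements are simple. Assume that $\mathcal A+\N$ and $\mathcal B-s-\N$ are disjoint. Let $G$ be rapidly decreasing on $\Sigma$ and equal to $\prod_{\mathcal A}\Ga(a-\xi)\prod_{\mathcal B}\Ga(s+\xi-b)$ times a holomorphic function. For a Barnes contour $\cC\subset\Sigma$ put $u=\frac{\rho^s}{2\pi i}\int_\cC G(\xi)e^{\xi t}d\xi$. Then $u$ is smooth and, for some $\eps>0$,
\begin{align*}
u&=-\sum_{a\in\mathcal A\cap i\R}e^{at}\Res_{\xi=a}G+O(e^{\eps t})&&(t\to-\infty),\\
u&=\sum_{b\in\mathcal B\cap i\R}e^{bt}\Res_{\xi=b-s}G+O(e^{-\eps t})&&(t\to\infty).
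\end{align*}
The expansions may be differentiated any number of times.
\end{lem}
\begin{proof}
The poles on the left of $\cC$ have real part at most $-s<1-s$. So $\cC$ can be moved into $\eps\le\Re\xi<1-s$ while crossing only the points of $\mathcal A\cap i\R$. The poles on the right have real part at least $0$, and $-s>-1$. So $\cC$ can also be moved into $-1<\Re\xi\le-s-\eps$ while crossing only the points $b-s$ with $b\in\mathcal B\cap i\R$. Now differentiate under the integral sign, and use $\rho^s=1+O(e^t)$ at $-\infty$ and $\rho^s=e^{st}(1+O(e^{-t}))$ at $+\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
First consider (I) and (II). Let $\mathcal A,\mathcal B$ be $A,B$, with $ik$ added to $A$ if $k\in\Om_-$ and to $B$ if $k\in\Om_+$. Then $\mathcal A+\N$ and $\mathcal B-s-\N$ are disjoint. In case (I) this follows from the real parts, and in case (II) we use in addition that $p$ and $q$ have no common zero. For the same reasons, and because $ik$ is a simple zero, the constant $\Phi(ik)$, respectively $\Phi(ik-s)$, is finite and nonzero.

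The function $G_k$ decays exponentially in vertical strips, and \eqref{eq:shift} gives
\[
p(\xi)G_k(\xi)+q(\xi-1+s)G_k(\xi-1)=0 .
\]
The poles of $pG_k$ lie in $\mathcal A+1+\N$ and $\mathcal B-s-\N$, and both $\cC$ and $\cC+1$ separate these two sets. Therefore
\[
\int_\cC p(\xi)G_k(\xi)e^{\xi t}d\xi=\int_{\cC+1}p(\xi)G_k(\xi)e^{\xi t}d\xi=-e^t\int_\cC q(\xi+s)G_k(\xi)e^{\xi t}d\xi .
\]
By \eqref{eq:L} this says $T\vp_k=\la\vp_k$. Lemma \ref{lem:barnes} shows that $\vp_k$ is a $\la$-wave. By Lemma \ref{lem:zeros}(ii) the elements of $A$ and $B$ do not contribute to incoming amplitudes, and the added pole contributes the amplitude $1$.

In case (III), comparing coefficients of powers of $e^{-t}$ shows that \eqref{eq:2F1} satisfies $L\rho^{-s}\vp_k=0$. It behaves like a multiple of $e^{bt}$ at $+\infty$. By Gauss' connection formula \cite[\S2.3]{AAR} it equals $e^{ikt}+\mathrm{const}\cdot e^{-ikt}+O(e^t)$ at $-\infty$. The case $k\in\Om_+$ follows by reflection.
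\end{proof}

The defining formulas also show that $\vp_k(t)$ is continuous on $\Om\times\R$.

\subsection{Spectral analysis}
Let $Z$ be the set of $\la\in\C_\pm$ for which $A+\N$ meets $B-s-\N$. As in the previous proof, $Z$ is empty in cases (I) and (II). In case (III) we have $A=\{\sqrt{v_--\la}\}$ and $B=\{-\sqrt{v_+-\la}\}$, where both square roots lie in the same closed quadrant. So
\begin{equation}\label{eq:Z}
Z=\{\la\le\min(v_-,v_+)\mid\sqrt{v_--\la}+\sqrt{v_+-\la}\in-s-\N\},
\end{equation}
a finite subset of $\R$.

\begin{prop}\label{prop:resolvent}
Let $f\in C_c^\infty(\R)$. For $\la\in\C_\pm\setminus Z$ there is a smooth solution $u_\la$ of $(T-\la)u_\la=f$, jointly continuous in $(\la,t)$, with the following properties. If $\la\notin\R$, then $u_\la$ is a Schwartz function. If $\la\in\R\setminus\Theta$, then $u_\la$ is a $\la$-wave in which only $e^{at}$, $a\in A$, occur at $-\infty$, and only $e^{bt}$, $b\in B$, occur at $+\infty$.
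\end{prop}
\begin{proof}
The function $H(\xi)=\int_\R\rho^{1-s}fe^{-\xi t}dt$ is entire and rapidly decreasing. From \eqref{eq:Phi},
\[
p(\xi)\Phi(\xi)=\mathrm{const}\cdot\omega^\xi\,\frac{\prod_A\Ga(1+a-\xi)\prod_B\Ga(s+\xi-b)}{\prod_{A'}\Ga(\xi-a)\prod_{B'}\Ga(1-s-\xi+b)} .
\]
Hence $H/(p\Phi)$ is holomorphic and rapidly decreasing on $\Sigma_0=\{0<\Re\xi<1-s\}$, for every $\la\in\C_\pm$. Define
\[
w(t)=\frac1{2\pi i}\int_{\Re\xi=c}\frac{H(\xi)}{p(\xi)\Phi(\xi)}e^{\xi t}d\xi,\qquad K(\xi)=\int_\R\frac{w(t)}{1+e^t}e^{-\xi t}dt .
\]
The function $w$ does not depend on $c\in(0,1-s)$, and each of its derivatives is $O(e^{ct})$ on $\R$ for every such $c$. So $K$ is holomorphic and rapidly decreasing on $\Sigma$, and Fourier inversion gives
\begin{equation}\label{eq:K}
K(\xi)+K(\xi-1)=\frac{H(\xi)}{p(\xi)\Phi(\xi)},\qquad\xi\in\Sigma_0 .
\end{equation}
Since $\la\notin Z$, there is a Barnes contour $\cC\subset\Sigma$ for $\Phi$. Put
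\[
u_\la=\rho^sg,\qquad g(t)=\frac1{2\pi i}\int_\cC\Phi(\xi)K(\xi)e^{\xi t}d\xi .
\]
By \eqref{eq:shift},
\[
2\pi i\,Lg=\int_\cC p(\xi)\Phi(\xi)K(\xi)e^{\xi t}d\xi+\int_{\cC+1}p(\xi)\Phi(\xi)K(\xi-1)e^{\xi t}d\xi .
\]
The poles of $p\Phi$ lie in $A+1+\N$, where $\Re\xi\ge1$, and in $B-s-\N$, where $\Re\xi\le-s$. So some contour in $\Sigma_0$ separates these two sets. Both $\cC$ and $\cC+1$ can be deformed into it without crossing a pole, within $\Sigma$ and $\Sigma+1$ respectively. Then \eqref{eq:K} gives $Lg=\rho^{1-s}f$, that is, $(T-\la)u_\la=f$.

All bounds are locally uniform in $\la$, and by Lemma \ref{lem:zeros}(i) the contour can be kept fixed near each point of $\C_\pm\setminus Z$. This gives the continuity, also at the points of $\Theta\setminus Z$. The behavior at $\pm\infty$ follows from Lemma \ref{lem:barnes}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sa}(ii)]
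Assume \eqref{eq:sign}. The case $T=P(D)$ is clear, so we may assume one of (I)--(III). Since $T$ has bounded coefficients, Schwartz functions lie in the domain of its closure $\bar T$. By Proposition \ref{prop:resolvent}, the range of $\bar T-\la$ contains $C_c^\infty(\R)$ for every nonreal $\la$. Hence $\bar T$ is self-adjoint, and $(\bar T-\la)^{-1}f=u_\la$.

Now let $M,N\ge2$ and suppose that \eqref{eq:sign} fails. Then $P-Q$ is not constant, so $s=\frac12$. Take a nonreal $\la\in\C_\pm$, with the sign chosen so that $\pm(\sigma_Q-\sigma_P)\ge0$. In \eqref{eq:Phi} take $\omega=-1/\gamma$, so that by \eqref{eq:shift0}
\begin{equation}\label{eq:hom}
p(\xi)\Phi(\xi)+q(\xi-\tfrac12)\Phi(\xi-1)=0 .
\end{equation}
If $M$ and $N$ are even, then $\gamma=\lc P/\lc Q<0$ and $\arg\omega=0$. If both are odd, then $|\sigma_Q-\sigma_P|=2$, and we take $|\arg\omega|\le\pi$. If $M-N$ is odd, then $|\sigma_Q-\sigma_P|=1$ and $|\arg\omega|=\frac\pi2$. In each case the exponential in \eqref{eq:stirling} is at most $1$.

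Because $M,N\ge2$, the sums of the zeros of $p$ and of $q$ are purely imaginary. So $m(x)=-M(x+\frac12)+Nx\le-1$ for $-\frac12\le x\le0$. As $\Phi$ has no poles in this closed strip, the Paley--Wiener theorem gives $g\ne0$ with Fourier transform $\Phi(i\tau)$ and with $g,e^{t/2}g\in L^2(\R)$.

For a test function $\eta$ put $Y(\xi)=\int\eta e^{\xi t}dt$. By \eqref{eq:hom}, the distribution $Lg$ satisfies
\[
2\pi i\,(Lg)(\eta)=\int_{\Re\xi=0}p\Phi Y\,d\xi-\int_{\Re\xi=1}p\Phi Y\,d\xi .
\]
This vanishes, since $p\Phi$ is holomorphic and of polynomial growth on $0\le\Re\xi\le1$. So $\rho^{1/2}g$ is a nonzero element of $\ker(T^*-\la)$, and $T$ is not essentially self-adjoint.
\end{proof}

\subsection{The continuous spectrum}
\begin{lem}\label{lem:green}
For $\la$-waves $u$ and $v$,
\[
\langle(T-\la)u,v\rangle-\langle u,(T-\la)v\rangle=i\sum_{P(k)=\la}P'(k)u_k^-\overline{v_k^-}-i\sum_{Q(k)=\la}Q'(k)u_k^+\overline{v_k^+}.
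\]
\end{lem}
\begin{proof}
Lagrange's identity reads $(Tu)\bar v-u\overline{Tv}=\partial[u,v]$, where $[u,v]$ is a sesquilinear form in the derivatives of $u$ and $v$. Its coefficients are polynomials in $y$, and at $y=0$ it reduces to the form belonging to $P(D)$. On the pair $e^{ikt},e^{ilt}$ the latter form equals
\[
-i\,\frac{P(k)-P(l)}{k-l}\,e^{i(k-l)t},
\]
which is $-iP'(k)$ if $k=l$, and $0$ if $k\ne l$ and $P(k)=P(l)$. So $[u,v]\to-i\sum P'(k)u_k^-\overline{v_k^-}$ as $t\to-\infty$. The limit at $+\infty$ is found in the same way.
\end{proof}

Let $E$ be the spectral measure of $T$.

\begin{prop}\label{prop:cont}
For $f\in C_c^\infty(\R)$ and a Borel set $J\subset\R\setminus Z$,
\[
\|E(J)f\|^2=\frac1{2\pi}\int_{\{k\in\Om\,\mid\,\La(k)\in J\}}|(\F f)(k)|^2\,dk .
\]
\end{prop}
\begin{proof}
By Proposition \ref{prop:resolvent}, $\langle(T-\la)^{-1}f,f\rangle$ extends continuously to $\C_\pm\setminus Z$. For real $\la$ let $u=u_\la$ be the solution belonging to $\C_-$. By Stone's formula, $\|E(\cdot)f\|^2$ is absolutely continuous on $\R\setminus Z$ with density
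\[
\frac1{2\pi i}\big(\langle f,u\rangle-\langle u,f\rangle\big).
\]
Let $\la\notin\Theta\cup Z$. By Lemma \ref{lem:zeros}(ii), all nonzero amplitudes of $u$ are incoming. Apply Lemma \ref{lem:green} with $v=u$, and then with $v=\vp_k$ for $k\in\Om(\la)$. In view of Proposition \ref{prop:kernel} this gives
\[
\langle f,u\rangle-\langle u,f\rangle=i\sum_{k\in\Om(\la)}|\La'(k)|\,|u_k|^2,\qquad(\F f)(k)=i\,|\La'(k)|\,u_k .
\]
So the density is $\frac1{2\pi}\sum_{k\in\Om(\la)}|(\F f)(k)|^2/|\La'(k)|$. Now substitute $\la=\La(k)$.
\end{proof}

\subsection{The discrete spectrum}
By Proposition \ref{prop:cont} the singular spectrum lies in the finite set $Z$, so only case (III) is left. By \eqref{eq:Z}, $Z$ consists of the $\la_n$, $n\in\Om_d$, and possibly the point $\min(v_-,v_+)$. That point is not an eigenvalue, since at one end of $\R$ every solution is $c_1+c_2t+o(1)$, with $(c_1,c_2)\neq(0,0)$ unless it vanishes.

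For $\la=\la_n$ the solutions of $Tu=\la u$ that are square integrable at $-\infty$ are the multiples of
\[
\rho^se^{a_nt}\,{}_2F_1(-n,s+a_n-b_n;1+2a_n;-e^t)=y^{a_n}(1-y)^{b_n}\,{}_2F_1(-n,n+2a_n+2b_n+1;1+2a_n;y),
\]
where we used Pfaff's transformation. This is a multiple of the Schwartz function $\psi_n$. To see that $\|\psi_n\|=1$, write $dt=(\frac1y+\frac1{1-y})dy$. Then apply \cite[\S7.391]{GR},
\[
\int_0^1y^{\beta-1}(1-y)^\alpha P_n^{(\alpha,\beta)}(2y-1)^2\,dy=\frac{\Ga(n+\alpha+1,n+\beta+1)}{n!\,\beta\,\Ga(n+\alpha+\beta+1)}\qquad(\alpha,\beta>0),
\]
and its mirror image under $y\mapsto1-y$. Thus $E(Z)f=\sum_{n\in\Om_d}\langle f,\psi_n\rangle\psi_n$.

\subsection{The integral transform}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For a Borel set $J$ let $1_J$ denote multiplication by the indicator function of $\{\La\in J\}$. The two previous subsections give $\|1_J\F f\|=\|E(J)f\|$ for $f\in C_c^\infty(\R)$. So $\F$ extends to an isometry with $\F^*1_J\F=E(J)$. Expanding $\|\F E(J)f-1_J\F f\|^2$ then shows that $\F E(J)=1_J\F$.

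In particular, $\F\psi_n$ is the $n$-th unit vector of $\ell^2(\Om_d)$. Suppose that $h\in L^2(\Om)$ is orthogonal to the range of $\F$. Then $\langle1_J\F f,h\rangle=0$ for all $J$. So for each $f\in C_c^\infty(\R)$ and almost every $\la$,
\[
\int_\R\overline{f(t)}\sum_{k\in\Om(\la)}\frac{h(k)}{|\La'(k)|}\vp_k(t)\,dt=0 .
\]
Let $f$ run through a countable set that contains a dense subset of each $L^2(-n,n)$. It follows that the inner sum vanishes identically for almost every $\la$. Its incoming amplitudes are $h(k)/|\La'(k)|$, so $h=0$.

Hence $\F$ is unitary, and $\F E(J)=1_J\F$ says that $\F T\F^{-1}$ is multiplication by $\La$. The formula for $\F^{-1}=\F^*$ follows from Fubini's theorem. Finally, let $\la\in\R\setminus\Theta$, and let $P-\la$ and $Q-\la$ have $r_P$ and $r_Q$ real zeros. Then $|\Om(\la)|=\frac12(r_P+\sigma_P)+\frac12(r_Q-\sigma_Q)=\frac12(r_P+r_Q)$. This gives the spectrum and its multiplicity.
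\end{proof}

\end{document}
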